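\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheoremstyle{Num}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{Num}
\newtheorem{thmn}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\HZp}{H\mathbb{Z}_p}
\newcommand{\Tate}{H\mathbb{Z}_p^{tC_p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
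\newcommand{\sma}{\wedge}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\inc}{\mathrm{in}}

\title[Tensors of Thom spectra over a smaller base]{Tensors of Thom spectra over a smaller base, and the Loday construction of $H\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rasekh, Stonek and Valenzuela computed the tensor of a space $X$ with the Thom spectrum $Mf$ of a map of $E_\infty$-groups $f:G\to\Pic(R)$, the tensor being formed over $R$. We extend their formula to tensors over any base $k\to R$, where a twist appears. For $k=\bS$, $R=H\F_p$ and connected $X$ we show that the twist vanishes (assuming that $f$ is even if $p=2$) and we compute the result completely.

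The main step is that $X\otimes H\F_p$, as an $E_\infty$-$H\F_p$-algebra, depends only on the mod $p$ Betti numbers of $X$. This holds for every prime and every connected space, and fails for disconnected spaces. We prove the same for $X\otimes H\Z$ with mod $p$ coefficients. In particular, we obtain $E_\infty$-splittings of all the iterates of $THH$ on $\F_p$ and, modulo $p$, on $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The tensor $X\otimes A$ of a space $X$ with an $E_\infty$-ring spectrum $A$, or Loday construction, is $THH(A)$ when $X$ is the circle and iterated $THH$ when $X$ is a torus. Thom spectra are among the few rings for which it is known for all $X$. Extending work of Schlichtkrull \cite{Sch}, Rasekh, Stonek and Valenzuela \cite[4.13]{RSV} proved that
\begin{equation}\label{eq-rsv}
X\otimes_R Mf\simeq Mf\sma\bS[X\odot G]
\end{equation}
for a map of $E_\infty$-groups $f:G\to\Pic(R)$ and a pointed space $X$. Here $\odot$ is the tensor with pointed spaces.

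In \eqref{eq-rsv} the tensor and the Thom spectrum must be formed over the same ring. This leaves out the basic example $X\otimes H\F_p$. The ring $H\F_p$ is an $E_\infty$-Thom spectrum over $\HZp$, but the Hopkins--Mahowald presentation over the sphere is only $E_2$. Our aim is to remove this restriction on the base. In general, the group ring in \eqref{eq-rsv} has to be twisted:

\begin{thmn}[\ref{thm-base}]
Let $k\to R$ be a map of $E_\infty$-ring spectra, $f:G\to\Pic(R)$ a map of $E_\infty$-groups and $X$ a pointed space. There is an $E_\infty$-map $f_X:X\odot G\to\Pic(X\otimes_kR)$, which is trivial if $k=R$, such that
\[X\otimes_kMf\simeq Mf\sma_RM(f_X).\]
\end{thmn}

This statement is formal. To use it one has to determine the ring $X\otimes_kR$ and the twist $f_X$. Our main result does both for $\bS\to H\F_p$. Write $H=H\F_p$ and $b_n=\dim H_n(X;\F_p)$, which may be infinite.

\begin{thmn}[\ref{thm-main}]
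Let $p$ be any prime and $X$ any connected pointed space.
\begin{enumerate}
\item There is an equivalence of $E_\infty$-$H$-algebras
\[X\otimes H\simeq\bigwedge_{n\geq1}(S^n\otimes H)^{\sma b_n},\]
where the smash products are taken over $H$.
\item Let $f:G\to\Pic(H)$ be a map of $E_\infty$-groups. If $p=2$, suppose that its values are even suspensions of $H$. There is an equivalence of $E_\infty$-$H$-algebras
\[X\otimes Mf\simeq\big(Mf\sma\bS[X\odot G]\big)\sma_H\bigwedge_{n\geq1}(S^n\otimes H)^{\sma b_n}.\]
\end{enumerate}
\end{thmn}

The other Hopkins--Mahowald spectrum can be treated as well:

\begin{thmn}[\ref{thm-Z}]
Let $p$ be any prime and $X$ any connected pointed space. Put $D(X)=H\sma_{H\Z}(X\otimes H\Z)$. Then $D(X)\simeq\bigwedge_{n\geq1}D(S^n)^{\sma b_n}$ as $E_\infty$-$H$-algebras.
\end{thmn}

The factors belonging to spheres were computed by Dundas, Lindenstrauss and Richter \cite{DLR}, who credit the case of $\F_p$ to Basterra and Mandell. So these theorems give the homotopy rings explicitly (Corollary \ref{cor-rings}). Connectedness cannot be dropped from Theorem \ref{thm-main}, and no formula of the shape \eqref{eq-rsv} holds for $S^1\otimes H$ as an $E_\infty$-$H$-algebra (Proposition \ref{prop-sharp}). Our splittings depend on choices, and we do not claim that they are natural in $X$. We do not determine $X\otimes H\Z$ integrally.

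\medskip
Let us compare this with earlier work. For $X=S^1$, the absolute $THH$ of a Thom $R$-algebra is described as a Thom spectrum by Rognes, Sagave and Schlichtkrull \cite[Section 7]{RSS}; Theorem \ref{thm-base} combines that point of view with the splitting argument of \cite{RSV}. The ring $X\otimes H$ has been studied mostly for spheres and tori, because of its role in redshift. Veen \cite{Veen} computed its homotopy ring for the $n$-torus when $n\leq p$ and $p\geq5$, and when $n\leq2$ and $p=3$. Unpublished calculations of Rognes and of Ausoni and Dundas are reported in \cite{LR}. The strongest previous result that we know is due to Zha \cite{Zha}, who obtained the homotopy ring for all tori at odd primes. Theorem \ref{thm-main}(1) replaces tori by all connected spaces, includes $p=2$, and gives an equivalence of $E_\infty$-algebras in place of an isomorphism of graded rings.

Theorem \ref{thm-main}(1) also shows that, on connected spaces, $H\F_p$ is multiplicatively stable in the sense of Lindenstrauss and Richter \cite{LR}: the algebra $X\otimes H$ depends only on $\Sigma X$. This is the example which motivated their question, and the property fails for other rings \cite{DT}. They had proved it for the relative construction $X\otimes_{H\Z}H$. Finally, Veen suggested that the mod $p$ homotopy of the torus homology of $H\Z$ should be computable in a range; Theorem \ref{thm-Z} gives it for all tori.

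\medskip
The proof of Theorem \ref{thm-main} has two parts. In Section \ref{sec-aug} we compare $X\otimes H$ with $X\otimes_{\HZp}H$, which is given by \eqref{eq-rsv}. For simply connected $X$ the first is a retract of the second. In general, the Thom diagonal reduces the problem to the construction of a retraction onto the factors which come from $H_1(X)$. We construct it in Section \ref{sec-loops}. The essential case is the $2$-torus. There we map a Thom algebra over $THH(H)$ to $THH(H)$ and show that its twist vanishes. This uses the description of $THH(H)$ by Nikolaus and Scholze \cite{NS} and Carmeli's work on strict Picard spectra \cite{Car}.

\subsection{Notations and conventions}
We work with $\infty$-categories and follow the notation of \cite{RSV}. Rings and algebras are $E_\infty$ unless they are visibly discrete or are homotopy rings. We write $\sma$ for the smash product, $\otimes_k$ for the tensor of $k$-algebras with spaces, and $\otimes$ for $\otimes_\bS$ and for the tensor of $E_\infty$-monoids with spaces. In a pointed presentable $\infty$-category, $X\mapsto X\odot A$ is the colimit-preserving functor on pointed spaces with $S^0\odot A=A$. We put $R[G]=R\sma\Sigma^\infty_+G$, and $\pic(R)$ is the connective spectrum of $\Pic(R)$. Homology has coefficients in $\F_p$, and $H\sma X$ means $H\sma\Sigma^\infty X$. We use B\"okstedt's theorem $\pi_*THH(H)=\F_p[\mu]$, $|\mu|=2$, throughout (see \cite[IV.4]{NS}).

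\section{Thom spectra over a smaller base}

We first identify $X\otimes_kMf$ as a Thom spectrum over $X\otimes_kR$. We allow $G$ to be a monoid at this stage, since we will need the case $G=\N$.

Fix a map $k\to R$, an $E_\infty$-monoid $G$, an $E_\infty$-map $f:G\to\Pic(R)$ and a space $X$. Put $R_X=X\otimes_kR$, and let $e_x:R\to R_X$, $x\in X$, be the colimit cocone. The maps $(e_x)_*f$ assemble to an $E_\infty$-map
\[F:X\otimes G\to\Pic(R_X).\]

\begin{prop}\label{prop-monoid}
There is an equivalence of $R_X$-algebras $X\otimes_kMf\simeq MF$. Under it, the colimit cocone of $X\otimes_kMf$ is induced by that of $X\otimes G$.
\end{prop}

\begin{proof}
For an $R_X$-algebra $B$, the space of $R_X$-algebra maps $X\otimes_kMf\to B$ is the fiber of
\[\Map(X,\Map_{\CAlg_k}(Mf,B))\to\Map(X,\Map_{\CAlg_k}(R,B))\]
over the structure map. This fiber is $\lim_{x\in X}\Map_{\CAlg_R}(Mf,e_x^*B)$. So $X\otimes_kMf$ is the colimit, in $R_X$-algebras, of the base changes $(e_x)_*Mf\simeq M((e_x)_*f)$. The Thom functor from $E_\infty$-monoids over $\Pic(R_X)$ to $R_X$-algebras is a left adjoint \cite[3.5]{AB}, and the colimit of the objects $(e_x)_*f$ is $F$.
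\end{proof}

Now let $G$ be an $E_\infty$-group and $(X,x_0)$ a pointed space. There is a splitting $X\otimes G\simeq G\times(X\odot G)$, in which $G$ is included by the basepoint and $X\odot G$ is the fiber of the collapse $X\otimes G\to G$ \cite[3.5]{RSV}.

\begin{defn}\label{def-twist}
The \emph{twist} $f_X:X\odot G\to\Pic(R_X)$ is the restriction of $F$ to the second factor. It is adjoint to the pointed map $x\mapsto(e_x)_*f-(e_{x_0})_*f$.
\end{defn}

The twist is additive in $f$ and natural in $G$, $R$ and $X$.

\begin{thm}\label{thm-base}
There is an equivalence of $R_X$-algebras
\[X\otimes_kMf\simeq Mf\sma_RM(f_X).\]
If $f_X$ is trivial, this becomes $X\otimes_kMf\simeq(Mf\sma\bS[X\odot G])\sma_RR_X$. For $k=R$ the twist is trivial and we recover \eqref{eq-rsv}.
\end{thm}

\begin{proof}
The map $F$ is the sum of $(e_{x_0})_*f$ on $G$ and $f_X$ on $X\odot G$. As the Thom functor preserves coproducts, $MF\simeq(Mf\sma_RR_X)\sma_{R_X}M(f_X)$. The Thom algebra of the trivial map is $R_X[X\odot G]$. If $k=R$, then $R_X=R$ and $x\mapsto e_x$ is constant.
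\end{proof}

\begin{ex}\label{ex-H}
Let $f:S^1=B\Z\to B\Z_p^\times\subseteq\Pic(\HZp)$ be induced by $1\mapsto1-p$. Then $Mf$ is the cofiber of $p$ on $\HZp$, so it is $H$, as is well known. For $X=S^0$, \eqref{eq-rsv} is the Thom isomorphism $H\sma_{\HZp}H\simeq H[S^1]$, an equivalence of algebras over the left factor. The right factor gives the \emph{Thom diagonal}, a map of $\HZp$-algebras
\[\Delta:H\to H\sma\bS[S^1].\]
\end{ex}

From now on, twists are taken over $k=\bS$.

\section{Augmented \texorpdfstring{$H\F_p$}{HFp}-algebras}\label{sec-aug}

In this section we use Example \ref{ex-H} to split off the part of $X\otimes H$ which comes from homology in degrees at least two.

\subsection{Generalities}
Let $\A$ be the pointed $\infty$-category of augmented $H$-algebras. Its coproduct is $\sma_H$, with inclusions $\inc_1,\inc_2$, and the cofiber of $A\to B$ is $B\sma_AH$. Augmentations are denoted by $\varepsilon$. An $H$-algebra is \emph{connected} if it is connective and $\pi_0=\F_p$. Such an algebra has a contractible space of augmentations.

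\begin{lemma}\label{lem-basic}
Let $A\in\A$.
\begin{enumerate}
\item Suppose $A$ is connected and $u$ is a map of connective $A$-modules. The cofiber of $u$ is $m$-connective if and only if that of $u\sma_AH$ is.
\item The functor $-\odot A$ takes homology equivalences to equivalences.
\item If the augmentation ideal of $A$ is $c$-connective, $c\geq0$, and $X$ is $(n-1)$-connected, then the augmentation ideal of $X\odot A$ is $(n+c)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $-\sma_AH$ does not change the lowest nonzero homotopy group of a module. If $A$ is free on a module $M$, then $X\odot A$ is free on $(H\sma X)\sma_HM$, which gives (2) and (3) in that case. The general case follows from the bar resolution of $A$ by free algebras.
\end{proof}

\begin{constr}\label{con-tower}
Let $X$ be a connected pointed space. We remove its homology one degree at a time. Put $X_1=X$. Given an $(n-1)$-connected space $X_n$, use the Hurewicz theorem to choose a wedge of $n$-spheres $Y_n$ and a map $Y_n\to X_n$ which is an isomorphism on $H_n$. Let $X_{n+1}$ be the $p$-completion of the cofiber $X_n/Y_n$. The reduced homology of this cofiber vanishes in degrees $\leq n$. Hence $X_{n+1}$ is $n$-connected and $X_n/Y_n\to X_{n+1}$ is a homology equivalence \cite[I.6.1, VII.3.2]{BK}.

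The map $X\to X_n$ is an isomorphism on $H_m$ for $m\geq n$, so $Y_n$ consists of $b_n$ spheres. Put $W_n=\bigvee_{m\geq n}Y_m$. By Lemma \ref{lem-basic}(2), there are cofiber sequences
\[Y_n\odot A\to X_n\odot A\to X_{n+1}\odot A\]
which are natural in $A\in\A$.
\end{constr}

\subsection{Four functors}
Let $H[z]=H[\N]$, augmented by $z\mapsto0$. For a pointed space $X$ put
\begin{align*}
J(X)&=X\odot H[z], & D(X)&=X\odot(H\sma H\Z),\\
L(X)&=X\odot(H\sma H), & K(X)&=X\odot(H\sma_{\HZp}H).
\end{align*}
Comparing universal properties gives $L(X)\simeq X\otimes H$ and $D(X)\simeq H\sma_{H\Z}(X\otimes H\Z)$. We may replace $\Z$ by $\Z_p$ here, since $H\sma H\Z\simeq H\sma\HZp$. By Example \ref{ex-H}, $K(X)\simeq H[X\odot S^1]$.

As in \cite{BMS}, let $\bS[\N]\to H\Z$ send $z$ to $p$. Then $H\Z\sma_{\bS[\N]}\bS\simeq H$, where $z$ acts by zero on $\bS$. Thus $H[z]\to H\sma H\Z\to H\sma H$ is a cofiber sequence in $\A$. Extending it to the right and applying $X\odot-$ gives a natural sequence
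\begin{equation}\label{eq-puppe}
J(X)\xrightarrow{j}D(X)\xrightarrow{i}L(X)\xrightarrow{q}K(X)\simeq J(\Sigma X)\xrightarrow{j}D(\Sigma X)
\end{equation}
in which any two consecutive arrows form a cofiber sequence.

Let $\Sym$ be the derived symmetric algebra functor on connective $H$-modules, that is, the degreewise symmetric algebra on simplicial $\F_p$-vector spaces. It preserves colimits as a functor to $\A$, and its values are graded by weight. Since $\Sym(H)=H[z]$, we have
\begin{equation}\label{eq-sym}
J(X)\simeq\Sym(H\sma X),\qquad K(X)\simeq\Sym(\Sigma H\sma X).
\end{equation}
So $J$ and $K$ are functors of the $H$-module $H\sma X$. Recall that $\Sym(\Sigma H)=H\oplus\Sigma H$, in weights $0$ and $1$. The ring $\pi_*\Sym(\Sigma^2H)$ is a divided power algebra $\Gamma(\epsilon)$, with $\gamma_n(\epsilon)$ in weight $n$ and degree $2n$.

Finally, apply $X\odot-$ to the map
\[\id\sma\Delta:H\sma H\to H\sma H\sma\bS[S^1]\simeq(H\sma H)\sma_HH[S^1].\]
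We get a natural map $\psi:L(X)\to L(X)\sma_HK(X)$ and natural homotopies
\begin{equation}\label{eq-psi}
(\id\sma\varepsilon)\psi\simeq\id,\qquad(\varepsilon\sma\id)\psi\simeq q,\qquad\psi\, i\simeq\inc_1\, i.
\end{equation}
Indeed, it suffices to give these for $X=S^0$. There they hold because $\Delta$ is the right unit of $H\sma_{\HZp}H$, a map of $\HZp$-algebras.

\subsection{Reduction to the first homology group}

\begin{lemma}\label{lem-spheres}
The map $q:L(S^1)\to K(S^1)$ is an isomorphism on $\pi_2$. If $Y$ is a wedge of spheres of dimensions at least $2$, then $q:L(Y)\to K(Y)$ has a retraction in $\A$.
\end{lemma}

\begin{proof}
The map $H\sma H\to H\sma_{\HZp}H$ is an isomorphism on $\pi_1$. Taking bar constructions, $q$ is an isomorphism on $\pi_2$ for $S^1$ and on $\pi_3$ for $S^2$. Now $L(S^2)=H\sma_{L(S^1)}H$ has homotopy $\mathrm{Tor}^{\F_p[\mu]}(\F_p,\F_p)$, which is $\F_p$ in degrees $0$ and $3$ and zero otherwise. Also $K(S^2)=H[K(\Z,3)]$. Hence the composite
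\[L(S^2)\to K(S^2)\to\tau_{\leq3}K(S^2)\]
is an equivalence. This gives a retraction for $S^2$. Apply $S^{n-2}\odot-$ and take coproducts.
\end{proof}

In the next two statements we use the notation of Construction \ref{con-tower}.

\begin{prop}\label{prop-sc}
There is a map $\rho:K(X_2)\to L(W_2)$ such that $\rho q:L(X_2)\to L(W_2)$ is an equivalence.
\end{prop}

\begin{proof}
The cofiber sequences $H\sma Y_n\to H\sma X_n\to H\sma X_{n+1}$ are short exact on homotopy groups, so we may choose splittings. Their composites give equivalences $H\sma W_n\simeq H\sma X_n$ under $H\sma Y_n$, each of which induces the next one on cofibers. Choose a retraction $\rho_m:K(Y_m)\to L(Y_m)$ for each $m\geq2$. Using \eqref{eq-sym}, define for $n\geq2$
\[\theta_n:L(X_n)\xrightarrow{q}K(X_n)\simeq K(W_n)\xrightarrow{\bigwedge_{m\geq n}\rho_m}L(W_n).\]
This is a map of $L(Y_n)$-algebras, and $\theta_n\sma_{L(Y_n)}H\simeq\theta_{n+1}$. The cofiber of $\theta_n$, as a module, is $n$-connective by Lemma \ref{lem-basic}(3). By Lemma \ref{lem-basic}(1), the cofiber of $\theta_2$ is then $n$-connective for every $n$.
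\end{proof}

\begin{prop}\label{prop-reduction}
Suppose that $L(Y_1)\to L(X)$ has a retraction $r$. Then the composite
\[\Theta:L(X)\xrightarrow{\psi}L(X)\sma_HK(X)\to L(X)\sma_HK(X_2)\xrightarrow{r\sma\rho}L(Y_1)\sma_HL(W_2)\]
is an equivalence, and $\Theta\, i\simeq\inc_1\, r\, i$.
\end{prop}

\begin{proof}
For each arrow $Z\to Z'$ of pointed spaces, $\psi$ gives a map $L(Z)\to L(Z)\sma_HK(Z')$ which is natural in the arrow. For $Y_1\to*$ it is the identity, by \eqref{eq-psi}. The morphism of arrows $(Y_1\to*)\to(X\to X_2)$ therefore makes $\Theta$ a map of $L(Y_1)$-algebras.

On the target of $\Theta$, the functor $-\sma_{L(Y_1)}H$ augments the first factor. By \eqref{eq-psi}, augmenting the first factor turns the natural map above into $L(Z)\to L(Z')\xrightarrow{q}K(Z')$. Hence $\Theta\sma_{L(Y_1)}H\simeq\rho q$, and $\Theta$ is an equivalence by Lemma \ref{lem-basic}(1). The last assertion follows from the third homotopy in \eqref{eq-psi}.
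\end{proof}

\section{Loops of maps out of \texorpdfstring{$H\F_p$}{HFp}}\label{sec-loops}

We now construct the retraction $r$: first for $BC_p$, then for the $2$-torus, and then in general. Write $T=THH(H)=L(S^1)$, with unit $\iota:H\to T$. For a ring $B$ put $\M(B)=\Map_{\CAlg}(H,B)$. A ring map $L(X)\to B$ is the same as a map of spaces $X\to\M(B)$.

\subsection{The Frobenius}
We need the following result of Nikolaus and Scholze \cite[IV.4.13]{NS}. There is an $S^1$-equivariant ring map $\tau:\HZp\to T$, with trivial action on the source, such that $\tau^{tC_p}$ is an equivalence. Moreover, the cyclotomic Frobenius $\varphi_p:T\to T^{tC_p}$ is a connective cover. We obtain a connective cover
\[\Phi=(\tau^{tC_p})^{-1}\varphi_p:T\to\Tate,\]
which is a ring map and is equivariant for $S^1\cong S^1/C_p$. Its target is $\HZp^{BC_p}[t^{-1}]$, where $t$ generates $H^2(BC_p;\Z_p)$. Let $\can:\HZp\to\HZp^{BC_p}\to\Tate$ be the canonical map.

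\begin{lemma}\label{lem-exponent}
The group $BC_p$ acts on the rings $\Tate$ and $T$ in such a way that $\Phi$ is equivariant and $\can$ is invariant. The action on $T$ restricts to the circle action along a map $S^1\to BC_p$ representing a generator. Consequently:
\begin{enumerate}
\item the orbit map $BC_p\to\M(T)$ of $\iota$ defines a retraction of $L(S^1)\to L(BC_p)$;
\item for every ring $B$, every element $g$ of a fundamental group of $\M(B)$ or of $\Map_{\CAlg}(T,B)$ satisfies $g^p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residual action on $\HZp^{hC_p}=\HZp^{BC_p}$ comes from the action of $S^1/C_p$ on the fiber $BC_p$ of $BS^1\to B(S^1/C_p)$. This is a fiber sequence of $E_\infty$-groups, so the action is by translation through the connecting homomorphism $S^1/C_p\to BC_p$. It is therefore restricted from the translation action of $BC_p$, which leaves the map $\HZp\to\HZp^{BC_p}$ invariant. An action of a connected group fixes the class $t$, so it extends uniquely to the localization at $t$. It then passes to the connective cover. This proves the first assertions.

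The circle orbit of $\iota$ classifies the identity of $T$, which gives (1). By (1), every map $S^1\to\M(B)$ extends over $BC_p$. This gives (2), since $\Map_{\CAlg}(T,B)\simeq\M(B^{S^1})$.
\end{proof}

\begin{lemma}\label{lem-frob}
The Tate-valued Frobenius $\varphi:\HZp\to\Tate$ is homotopic, as a ring map, to $\HZp\to H\xrightarrow{\iota}T\xrightarrow{\Phi}\Tate$.
\end{lemma}

\begin{proof}
For a ring $B$ with $C_p$-action, let
\[\varphi_B:B\to(B^{\sma p})^{tC_p}\to B^{tC_p}\]
be the Tate diagonal followed by the map induced by the counit $B^{\sma p}=C_p\otimes B\to B$. It is natural in $B$. For a trivial action it is the Tate-valued Frobenius. Also $\varphi_T\iota\simeq\varphi_p\iota$, by the construction of $\varphi_p$ \cite[IV.2.3]{NS}.

Since $S^1$ is abelian, it acts on $T$ by $C_p$-equivariant maps, and $\varphi_T$ is equivariant by naturality. The induced action on $T^{tC_p}$ is the residual action restricted along the $p$-fold cover $S^1\to S^1/C_p$. So the loop in $\M(T^{tC_p})$ classified by $\varphi_T$ is the $p$-th power of the loop classified by $\varphi_p$. By Lemma \ref{lem-exponent}(2) it is null, which means that $\varphi_T\simeq\varphi_p\iota\varepsilon$. Therefore
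\[\tau^{tC_p}\varphi\simeq\varphi_T\tau\simeq\varphi_p\iota\varepsilon\tau,\]
and $\varepsilon\tau$ is the unique ring map $\HZp\to H$.
\end{proof}

\subsection{Strictly invertible modules}
Let $\cP(B)$ be the $E_\infty$-group of $E_\infty$-maps $\Z\to\Pic(B)$. There is a point $\ell\in\cP(\HZp)$ with $\ell(n)=\Sigma^{2n}\HZp$; its Thom algebra is the $p$-adic form of the periodic spectrum $H\Z P$ of \cite[Section 4]{RSV}. Let $\bar\ell\in\cP(H)$ be its reduction. We use Carmeli's relation \cite[Sections 2--4]{Car}:
\begin{equation}\label{eq-carmeli}
\varphi_*\ell=p\cdot\can_*\ell\quad\text{in }\pi_0\cP(\Tate).
\end{equation}
We recall why it holds. On perfect $\HZp$-modules, the symmetric monoidal functors $\varphi_*$ and $\can_*$ take $M$ to the Tate construction of, respectively, its $p$-th tensor power with the cyclic action and $M$ with the trivial action. On Picard spectra, the equivariant power is the transfer $E\to\tau_{\geq0}E^{BC_p}$. This map is natural in the connective spectrum $E$, and for $E=H\Z$ it is $p$ times the inclusion of the constants.

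\begin{lemma}\label{lem-orbit}
The fiber of $\Phi_*:\Pic(T)\to\Pic(\Tate)$ is the discrete group $\Z$, generated by $\Sigma^2T$. The orbit map $BC_p\to\cP(T)$ of $\iota_*\bar\ell$ is homotopic to a constant map.
\end{lemma}

\begin{proof}
An invertible $T$-module is bounded below and reduces to some $\Sigma^nH$, so it is $\Sigma^nT$ by Lemma \ref{lem-basic}(1). It becomes trivial over $\Tate$ exactly when $n$ is even. As $\Phi$ is a connective cover, $\Phi_*$ is an isomorphism on $\pi_n$ for $n\geq1$. This proves the first claim.

It follows that $\cP(T)\to\cP(\Tate)$ has discrete fibers, so the second claim can be checked in $\cP(\Tate)$. By Lemma \ref{lem-frob} and \eqref{eq-carmeli}, the point $\Phi_*\iota_*\bar\ell$ lies in the component of $p\cdot\can_*\ell$. The orbit map of the latter point is constant, since $\can$ is invariant.
\end{proof}

Let $\nu:\Z\to\Pic(T)$ be the inclusion of this fiber, so that $\nu(n)=\Sigma^{2n}T$.

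\begin{prop}\label{prop-nu}
The twist $\nu_{S^1}:S^1\odot\Z\to\Pic(THH(T))$ is trivial.
\end{prop}

\begin{proof}
For $a\in\cP(B)$, regard the twist $a_{S^1}$ as an element $\chi(a)\in\pi_1\cP(THH(B))$. By Definition \ref{def-twist}, it is the image of the tautological loop in $\Map_{\CAlg}(B,THH(B))$ under $u\mapsto u_*a$, translated to the identity component. Lemma \ref{lem-exponent}(2) gives $p\chi(a)=0$ for every $a\in\cP(T)$. Lemma \ref{lem-orbit}, restricted to $S^1$, gives $\chi(\bar\ell)=0$. By naturality, $\chi(\iota_*\bar\ell)=0$.

Let $c:\HZp\to T$ be the lift of $\can$ through $\Phi$. By Lemma \ref{lem-frob} and \eqref{eq-carmeli}, the element $p\cdot c_*\ell-\iota_*\bar\ell$ of $\pi_0\cP(T)$ is killed by $\Phi_*$. It therefore lifts to the fiber $\Z$, so it is a multiple of $\nu$. Its value at $1$ is $\Sigma^{2p-2}T$, whence
\[(p-1)\nu=p\cdot c_*\ell-\iota_*\bar\ell.\]
Applying $\chi$ gives $\chi(\nu)=\chi(\iota_*\bar\ell)=0$.
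\end{proof}

\subsection{The retraction}

\begin{prop}\label{prop-torus}
The map $L(S^1\vee S^1)\to L(S^1\times S^1)$ has a retraction.
\end{prop}

\begin{proof}
Write $T_2=THH(T)=L(S^1\times S^1)$. The cofiber of our map is $L(S^2)$. We will construct a map of $H$-algebras
\[\beta:H\oplus\Sigma^3H\to T_2\]
out of the trivial square-zero extension, such that its composite with $T_2\to L(S^2)$ is an equivalence. By Lemma \ref{lem-basic}(1), the map $L(S^1\vee S^1)\sma_H(H\oplus\Sigma^3H)\to T_2$ is then an equivalence. Augmenting the second factor gives the retraction.

\smallskip
\emph{Step 1: a Thom algebra mapping to $T$.} Let $U=\bigoplus_{n\geq0}\Sigma^{2n}T$ be the Thom $T$-algebra of $\nu|_\N$, and let $u\in\pi_2U$ generate the summand of weight one. The nullhomotopy of $\Phi_*\nu$ gives a $T$-algebra map $U\to\Tate[\N]\to\Tate$, where the last map is induced by $\N\to*$. It takes $u$ to a unit. As $U$ is connective, it lifts to a $T$-algebra map $\alpha:U\to T$. After rescaling $u$, we have $\alpha(u)=\mu$.

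\smallskip
\emph{Step 2: the algebra $THH(U)$.} By Proposition \ref{prop-monoid}, $THH(U)$ is the Thom $T_2$-algebra of a composite $S^1\otimes\N\to S^1\otimes\Z\to\Pic(T_2)$. By Proposition \ref{prop-nu}, this composite is homotopic to
\[S^1\otimes\N\to\N\xrightarrow{\nu'}\Pic(T_2),\]
where $\nu'$ is the base change of $\nu$. So $THH(U)$ underlies the image of the graded algebra $H[S^1\otimes\N]$ under the symmetric monoidal functor
\[(M_n)_{n\in\N}\mapsto(M_n\sma_H\nu'(n))_{n\in\N}\]
from graded $H$-modules to graded $T_2$-modules. As graded algebras,
\[H[S^1\otimes\N]\simeq\Sym(H\sma S^1_+)\simeq\Sym(H)\sma_H\Sym(\Sigma H).\]
The image of the last factor has $T_2$ in weight $0$, has $\Sigma^3T_2$ in weight $1$, and is zero in higher weights. Such a graded algebra is the truncation to weights $\leq1$ of the free algebra on its weight one part. It is therefore the trivial square-zero extension $T_2\sma_H(H\oplus\Sigma^3H)$. We obtain a map of $H$-algebras
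\[\beta:H\oplus\Sigma^3H\to THH(U)\xrightarrow{THH(\alpha)}T_2.\]
Let $x\in\pi_3THH(U)$ be the image of the generator. The weight one part of $THH(U)$ is a free $T_2$-module on $x$ and one generator of degree $2$.

\smallskip
\emph{Step 3: the image of $x$.} Let $\sigma:\pi_nB\to\pi_{n+1}THH(B)$ be the natural operator induced by the cocone $S^1_+\sma B\to THH(B)$. By the last assertion of Proposition \ref{prop-monoid}, $\sigma u$ has weight one. Since $\pi_1T_2=0$ by Lemma \ref{lem-basic}(3), we have $\sigma u=ax$ for some $a\in\F_p$. Hence $\sigma\mu=a\cdot THH(\alpha)(x)$. The map $T_2\to L(S^2)=H\sma_TH$ takes $\sigma\mu$ to the bar suspension of $\mu$, which generates $\pi_3$. So the image of $x$ generates $\pi_3L(S^2)$ as well, and $\beta$ has the required property.
\end{proof}

\begin{prop}\label{prop-retraction}
Let $X$ be a connected pointed space, with $Y_1\to X$ as in Construction \ref{con-tower}. Then $L(Y_1)\to L(X)$ has a retraction $r$ such that $r_*\bar\ell_X$ is trivial.
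\end{prop}

\begin{proof}
Index the circles of $Y_1$ by an ordinal $\lambda$. For $\kappa\leq\lambda$, let $Y^\kappa$ be the wedge of the circles of index less than $\kappa$. Put $V^\kappa=K(H_1(Y^\kappa),1)$, so that $V^{\kappa+1}=V^\kappa\times BC_p$. The map $Y_1\to V^\lambda$ extends over $X$, so it suffices to treat $V^\lambda$ in place of $X$.

By transfinite recursion, we construct a compatible family of ring maps $r_\kappa:L(V^\kappa)\to L(Y^\kappa)$ whose restrictions to $L(Y^\kappa)$ induce the identity on homotopy groups. Start with $r_0=\id_H$, and take colimits at limit ordinals. Define $r_{\kappa+1}$ to be the composite
\[L(V^\kappa\times BC_p)\to L(V^\kappa\times S^1)\xrightarrow{S^1\otimes r_\kappa}L(Y^\kappa\times S^1)\to L(Y^\kappa\vee S^1).\]
The first map is $V^\kappa\otimes-$ applied to the retraction of Lemma \ref{lem-exponent}(1). The last map is a retraction of the inclusion. It exists by Proposition \ref{prop-torus}, because $Y^\kappa\vee S^1\to Y^\kappa\times S^1$ is a pushout of a wedge of copies of $S^1\vee S^1\to S^1\times S^1$. The composite restricts to $r_\kappa$ on $L(V^\kappa)$ and to the inclusion on the new factor $L(S^1)$, as required.

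Put $P=L(Y_1)$. The map $L(V^\kappa)\to L(Y^\kappa)\to P$ corresponds to a map $V^\kappa\to\M(P)$. Applying it to $\bar\ell$ gives $F_\kappa:V^\kappa\to\cP(P)$. The first arrow in the definition of $r_{\kappa+1}$ corresponds to
\[V^\kappa\times BC_p\to\M(V^\kappa\otimes T),\qquad(v,b)\mapsto e_v\circ b\circ\iota.\]
By Lemma \ref{lem-orbit}, $F_{\kappa+1}$ therefore factors up to homotopy through the projection to $V^\kappa$. So every nullhomotopy of its restriction $F_\kappa$ extends to one of $F_{\kappa+1}$. By recursion $F_\lambda$ is nullhomotopic, which says that $r_\lambda$ kills the twist of $\bar\ell$.

Finally, $r_\lambda$ restricts to an automorphism of $P$. Composing $r_\lambda$ with the inverse of this automorphism gives $r$.
\end{proof}

\section{Tensors over the sphere spectrum}

We can now prove the main theorem. We then show that its connectedness hypothesis is needed.

\begin{thm}\label{thm-main}
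Let $p$ be a prime and $X$ a connected pointed space. Let $W$ be a wedge of spheres with $b_n=\dim H_n(X)$ copies of $S^n$ for each $n\geq1$.
\begin{enumerate}
\item There are equivalences of $H$-algebras
\[X\otimes H\simeq W\otimes H\simeq\bigwedge_{n\geq1}(S^n\otimes H)^{\sma b_n},\]
where the smash products are taken over $H$.
\item Let $f:G\to\Pic(H)$ be a map of $E_\infty$-groups, whose values are even suspensions of $H$ if $p=2$. Then $f_X$ is trivial, and there is an equivalence of $H$-algebras
\[X\otimes Mf\simeq\big(Mf\sma\bS[X\odot G]\big)\sma_H(W\otimes H).\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{prop-reduction} and \ref{prop-retraction}, since $W=Y_1\vee W_2$.

For (2), consider first $f=\bar\ell$. Since $\bar\ell$ lifts to $\HZp$, its twist is in the image of $i_*$, for $i:D(X)\to L(X)$. As $\Theta\, i\simeq\inc_1\, r\, i$, we have $\Theta_*\bar\ell_X\simeq(\inc_1)_*r_*\bar\ell_X$, which is trivial. Since $\Theta$ is an equivalence, $\bar\ell_X$ is trivial.

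If $p=2$, then $\Pic(H)$ is the discrete group $\Z$, and by hypothesis $f$ factors through $\bar\ell$. So $f_X$ is trivial.

If $p$ is odd, it suffices by naturality to treat the identity of $\Pic(H)$. Its twist is a map
\[X\sma\pic(H)\to\pic(L(X))\simeq\pic(H)\oplus\tau_{\geq2}\pic(L(X)),\]
where the splitting comes from the unit and the augmentation. The first component is trivial, because $x\mapsto\varepsilon e_x$ is constant. The second summand is $p$-local, since its homotopy groups are $\F_p$-vector spaces. The map $\bar\ell:H\Z\to\pic(H)$ is a $p$-local equivalence, since the nonzero homotopy groups of its cofiber are $\Z/2$ and $\F_p^\times$. So the second component is trivial because $\bar\ell_X$ is.

Now apply Theorem \ref{thm-base} and part (1).
\end{proof}

\begin{ex}
For the $n$-torus $\mathbb T^n$ we get, for all $n$ and $p$, an equivalence of $E_\infty$-$H$-algebras
\[\mathbb T^n\otimes H\simeq\bigwedge_{m=1}^n(S^m\otimes H)^{\sma\binom nm}.\]
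For odd $p$, passing to homotopy rings recovers \cite[Theorem 1.1]{Zha}.
\end{ex}

\begin{prop}\label{prop-sharp}
The pointed spaces $S^1\vee S^0$ and $S^1_+$ have equivalent suspensions, but $L(S^1\vee S^0)$ and $L(S^1_+)$ are not equivalent as $H$-algebras. Moreover, the $H$-algebra $T$ is not equivalent to $H[G]$ for any $E_\infty$-monoid $G$.
\end{prop}

\begin{proof}
Let $Q$ be the Dyer--Lashof operation $Q^2$ if $p$ is odd and $Q^4$ if $p=2$. The pinch map $T\to T\sma_HT$ is a map of $H$-algebras for which $\mu$ is primitive, so $Q\mu$ is primitive. It is a multiple of $\mu^{2p-1}$, which is not primitive. Hence $Q\mu=0$, while $\mu^p\neq0$. The same holds in $L(S^1\vee S^0)$, of which $T$ is a retract.

Now let $B$ be a ring and $y\in\pi_2(H\sma B)$. The Nishida relations \cite[III.1.1]{BMMS} give
\[P^1_*Q^2y=y^p\quad(p\text{ odd}),\qquad Sq^2_*Q^4y=y^2+Q^3Sq^1_*y\quad(p=2).\]
So $Qy=0$ implies $y^p=0$, provided that $Sq^1_*$ vanishes on $H_2(B)$ when $p=2$. This proviso holds for $B=T$, which is a sum of even suspensions of $H$ in degrees $\geq0$. As $L(S^1_+)=H\sma T$, the first claim follows. If $T\simeq H[G]$, then $H_1(G)=0$, so the proviso holds for $B=\bS[G]$ and we get a contradiction.
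\end{proof}

\section{The integers}

The argument for $D(X)$ runs in the opposite direction to that of Section \ref{sec-aug}. Instead of mapping out to $K(X)$, we map in from $J(X)$. We start with spheres.

\begin{lemma}\label{lem-section}
If $Y$ is a wedge of spheres of dimensions at least $3$, then $j:J(Y)\to D(Y)$ has a section in $\A$.
\end{lemma}

\begin{proof}
It suffices to treat $S^3$. By \eqref{eq-puppe} there is a cofiber sequence $L(S^2)\xrightarrow{q}K(S^2)\xrightarrow{j}D(S^3)$. Let $\rho_0$ be a retraction of $q$, and use the pinch map of $S^2$ to form
\[h:K(S^2)\to K(S^2)\sma_HK(S^2)\xrightarrow{\rho_0\sma j}L(S^2)\sma_HD(S^3).\]
Then $hq\simeq\inc_1$ and $(\varepsilon\sma\id)h\simeq j$. So the map $\bar h:D(S^3)\to D(S^3)$ induced on cofibers satisfies $\bar hj\simeq j$.

The connected Hopf algebra $\pi_*K(S^2)$ is free over its Hopf subalgebra $\pi_*L(S^2)$ \cite[4.4]{MM}, so $j$ is surjective on homotopy groups. Hence $\bar h$ is an equivalence, and so is $h$ by Lemma \ref{lem-basic}(1). The map $h^{-1}\inc_2$ is a section of $j$.
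\end{proof}

The $2$-sphere needs one more generator. The graded $H$-modules whose weight $n$ part is concentrated in degree $2n$ form a symmetric monoidal full subcategory, equivalent to the ordinary category of graded vector spaces. So the usual factorization of $\Gamma(\epsilon)$ is realized by an equivalence of algebras
\[J(S^2)\simeq N\sma_H\Gamma',\qquad\pi_*N=\F_p[\epsilon]/\epsilon^p,\qquad\pi_*\Gamma'=\F_p\{\gamma_{pm}(\epsilon):m\geq0\}.\]
Let $N/\epsilon$ be the cofiber of the $N$-module map $\epsilon:\Sigma^2N\to N$. Its homotopy has a basis $1,y$ with $|y|=2p+1$. Let $E=H\oplus\Sigma^{2p+1}H$ be the trivial square-zero extension.

\begin{lemma}\label{lem-y}
Let $B$ be an $N$-algebra with $\pi_2B=0$. The unit extends to an $N$-module map $w:N/\epsilon\to B$, which is unique up to homotopy if $\pi_3B=0$. For any such $w$, there is a map of $H$-algebras $E\to B$ taking the generator to $w(y)$.
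\end{lemma}

\begin{proof}
The first claim follows from the cofiber sequence defining $N/\epsilon$. Put $N'=\tau_{\leq2p-3}N$. The map $N\to N'$ is a single step in a Postnikov tower, so it is a square-zero extension of $H$-algebras \cite[7.4.1.28]{HA}. Hence so is its base change $B\to B'=B\sma_NN'$. Let $I$ be the fiber. The pullback $B\times_{B'}H$ is a square-zero extension of $H$ in $H$-algebras, so it is the trivial extension $H\oplus I$.

The composite $N/\epsilon\to B\to B'$ factors through $N'\sma_NN/\epsilon$, whose homotopy vanishes above degree $2p-1$. So $w(y)$ lifts to $I$, and we get maps of algebras $E\to H\oplus I\to B$.
\end{proof}

\begin{thm}\label{thm-Z}
For every prime $p$ and every connected pointed space $X$, there is an equivalence of $H$-algebras
\[D(X)\simeq\bigwedge_{n\geq1}D(S^n)^{\sma b_n},\]
where the smash products are taken over $H$.
\end{thm}

\begin{proof}
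We use Construction \ref{con-tower}. We first construct algebra maps $s_n:D(Y_n)\to D(X)$ whose composites with $D(X)\to D(X_n)$ agree on homotopy groups with the maps induced by $Y_n\to X_n$. For $s_1$, take that induced map itself.

For $n\geq2$, lift $H\sma Y_n\to H\sma X_n$ to $H\sma X$. By \eqref{eq-sym} this gives a map
\begin{equation}\label{eq-lift}
J(Y_n)\to J(X)\xrightarrow{j}D(X)
\end{equation}
which lifts $J(Y_n)\to D(Y_n)\to D(X_n)$. For $n\geq3$, let $s_n$ be its composite with the section of Lemma \ref{lem-section}.

Let $n=2$. The augmentation ideal of $H\sma H\Z$ is $2$-connective. By Lemma \ref{lem-basic}(3), $\pi_2D(Z)=0$ for connected $Z$, and $\pi_3D(Z)=0$ for simply connected $Z$. By \eqref{eq-puppe} and Lemma \ref{lem-spheres}, the $J(S^2)$-module $D(S^2)\simeq K(S^1)\sma_TH$ is the cofiber of $\epsilon$, that is, $N/\epsilon\sma_H\Gamma'$. So Lemma \ref{lem-y} gives an equivalence of algebras $E\sma_H\Gamma'\simeq D(S^2)$.

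For each sphere in $Y_2$, the map \eqref{eq-lift} makes $D(X)$ an algebra over $N\sma_H\Gamma'$. Lemma \ref{lem-y} then gives a map $D(S^2)\simeq E\sma_H\Gamma'\to D(X)$. Let $s_2$ be the coproduct of these maps. After mapping to $D(X_2)$, it has the required effect on $\pi_*\Gamma'$ by the lifting property of \eqref{eq-lift}. It has the required effect on $\pi_*E$ by the uniqueness of $w$ for $B=D(X_2)$.

Now let $t_n:D(W_n)\to D(X)\to D(X_n)$ be given by the $s_m$ with $m\geq n$. Let
\[t_n':D(Y_n)\sma_HD(W_{n+1})\to D(X_n)\]
be induced by $Y_n\to X_n$ on the first factor and by $t_n$ on the second. By the K\"unneth theorem, $t_n$ and $t_n'$ agree on homotopy groups. The map $t_n'$ is $D(Y_n)$-linear, and $t_n'\sma_{D(Y_n)}H\simeq t_{n+1}$. By Lemma \ref{lem-basic}(1), the module cofibers of all the $t_n$ have the same connectivity. That of $t_n$ is $n$-connective by Lemma \ref{lem-basic}(3). Hence $t_1$ is an equivalence.
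\end{proof}

Let $B^1(d)$ be a polynomial algebra over $\F_p$ on a generator of even degree $d$. Define $B^{n+1}(d)=\mathrm{Tor}^{B^n(d)}(\F_p,\F_p)$, graded by total degree. By \cite[Section 3]{DLR},
\[\pi_*L(S^n)\cong B^n(2),\qquad\pi_*D(S^n)\cong B^n(2p)\otimes B^{n+1}(2p-2).\]
Together with Theorems \ref{thm-main} and \ref{thm-Z}, this gives:

\begin{cor}\label{cor-rings}
For every prime $p$ and every connected space $X$, there are isomorphisms of graded $\F_p$-algebras
\begin{align*}
\pi_*(X\otimes H\F_p)&\cong\bigotimes_{n\geq1}B^n(2)^{\otimes b_n},\\
\pi_*(X\otimes H\Z;\Z/p)&\cong\bigotimes_{n\geq1}\big(B^n(2p)\otimes B^{n+1}(2p-2)\big)^{\otimes b_n}.
\end{align*}
\end{cor}

\end{document}
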